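\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\Met}{\cat{Met}}
\newcommand{\MKH}{\cat{MetCH}}
\newcommand{\SMKH}{\cat{MetCH_{sep}}}
\DeclareMathOperator{\ev}{ev}

\title[Exponentiable metric compact Hausdorff spaces]{Exponentiable metric
compact Hausdorff spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  The topology of a metric compact Hausdorff space need not come from its
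  metric. Hofmann and Prezado showed that function spaces detect when it does:
  for a large class of tensor products, a separated space is exponentiable
  exactly when it is compact metric and exponentiable as a metric space.

  We give a short proof of this theorem. Beyond elementary topology, it uses
  only Nachbin's separation theorem for compact ordered spaces, and that in
  one direction only. We also show that the theorem has to be read with
  separated codomains, and we determine the exponentiable spaces when all
  codomains are allowed.
\end{abstract}

\maketitle

\section*{Introduction}

Compactness and function spaces are hard to reconcile. In a category of
compact spaces, a function space \([X,Y]\) has to be compact and has to admit
a jointly continuous evaluation map. As in the Arzel\`a--Ascoli theorem, this
forces the morphisms \(X\to Y\) to be equicontinuous. Accordingly, only the
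finite spaces are exponentiable among compact Hausdorff spaces \cite{CM91}.
Non-expansive maps between metric spaces, on the other hand, are always
equicontinuous. There the obstacle is the triangle inequality in \([X,Y]\),
which always holds for the tensor product that adds distances \cite{Law73},
and amounts to a convexity condition on \(X\) for the Cartesian product
\cite{CH06}.

Both obstacles are present for the \emph{metric compact Hausdorff spaces} of
\cite{Tho09,HR18}, and the main result of Hofmann and Prezado
\cite[Theorem~2.19]{HP26} says that there are no others: a separated metric
compact Hausdorff space is exponentiable for a tensor product \(\otimes\) if
and only if it is compact metric and \(\otimes\)-exponentiable as a metric
space. Their proof applies, in both directions, a metric Urysohn theorem
derived from Matou\v{s}kov\'a's Lipschitz extension theorem \cite{Mat00} (see
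\cite{AH26} for the asymmetric version and a small repair). It shows that
balls are open by forming ultrafilter limits of Urysohn functions. It then
passes through a convexity-type criterion for exponentiability of metric
spaces, and it proves continuity of evaluation in two stages, starting with
compact metric codomains.

The purpose of this note is to give a simpler proof (Theorem~\ref{thm:main}).
Evaluation is continuous by a single use of lower semicontinuity, so
sufficiency needs no Urysohn functions. For necessity, the two topologies
agree because the projection of a compact set is closed. The convexity
criterion is not needed, because the triangle inequality passes directly from
the codomain \([0,\infty]\) to all codomains. Finally, the only Urysohn
functions we need come from integrating a monotone function provided by
Nachbin's classical theorem \cite{Nac65}, which removes the extension theorem
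from the argument. We keep from \cite{HP26} the construction of the function
space and the two-point test for its metric, but we assume no result of that
paper.

One point in the statement needs care. The category defined in \cite{HP26}
contains non-separated spaces. If these are allowed as codomains, the
statement is false, since only finite spaces are then exponentiable
(Proposition~\ref{prop:all} and Remark~\ref{rem:all}). The proof in
\cite{HP26} tacitly takes codomains to be separated, and this is the theorem
we prove, for all the tensor products considered there.

\section{Preliminaries}

Following \cite{Law73}, a \emph{metric} on a set \(X\) is a map \(d\colon
X\times X\to[0,\infty]\) that vanishes on the diagonal and satisfies
\(d(x,z)\leq d(x,y)+d(y,z)\). It is \emph{separated} if \(d(x,y)=d(y,x)=0\)
implies \(x=y\). A map \(f\) is \emph{metric} if \(d(f(x),f(y))\leq d(x,y)\)
for all \(x,y\), and \(\Met\) is the resulting category. In the \emph{induced
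topology} of a metric space, a net \((x_i)\) converges to \(x\) precisely when
\(d(x,x_i)\to0\) and \(d(x_i,x)\to0\). For a separated metric this topology is
Hausdorff.

\begin{definition}
  A \emph{metric compact Hausdorff space} is a metric space \(X\) with a
  compact Hausdorff topology for which \(d\) is lower semicontinuous, meaning
  that the sets \(\{(x,y)\mid d(x,y)\leq u\}\) are closed in \(X\times X\). It
  is \emph{compact metric} if the given topology is the induced one.
\end{definition}

These spaces and the continuous metric maps form the category \(\MKH\), and
the separated ones form the full subcategory \(\SMKH\).

\begin{example}
  The interval \([0,\infty]\) is an object of \(\SMKH\), with its order
  topology and the metric \(\mu\) determined by
  \begin{displaymath}
    \mu(u,v)\leq w\iff v\leq u+w.
  \end{displaymath}
  We have \(\mu(0,v)=v\), and \(d(y,-)\colon Y\to[0,\infty]\) is a metric map
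  for each point \(y\) of a metric space \(Y\).
\end{example}

Our first lemma is a version of the familiar fact that evaluation is jointly
continuous on an equicontinuous family (see \cite[Chapter~7]{Kel55}).

\begin{lemma}
  \label{lem:ev}
  Let \(X\) be a metric space with its induced topology, and let \(Y\) be in
  \(\MKH\). Then \(\Met(X,Y)\) is compact Hausdorff in the topology of
  pointwise convergence. If \(Y\) is separated, then
  \(\ev\colon\Met(X,Y)\times X\to Y\) is continuous, and in particular so is
  every metric map \(X\to Y\).
\end{lemma}

\begin{proof}
  Each condition \(d(f(x),f(x'))\leq d(x,x')\) defines a closed subset of the
  compact Hausdorff space \(Y^X\), which gives the first claim.

  Let \(Y\) be separated and let \((f_i,x_i)\to(f,x)\). As \(Y\) is compact,
  it suffices to show that every cluster point \(y\) of \((f_i(x_i))\) equals
  \(f(x)\). Pass to a subnet with \(f_i(x_i)\to y\). Since \(f_i(x)\to f(x)\),
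  lower semicontinuity gives
  \begin{displaymath}
    d(f(x),y)\leq\liminf_i d(f_i(x),f_i(x_i))\leq\lim_i d(x,x_i)=0.
  \end{displaymath}
  In the same way \(d(y,f(x))=0\), so \(y=f(x)\).
\end{proof}

Applied to the identity map, the lemma shows that the induced topology of an
object of \(\SMKH\) is finer than the given one. Such an object is therefore
compact metric as soon as its induced topology is compact.

The one result we quote is the ordered form of Urysohn's lemma. It is usually
stated for disjoint closed lower and upper sets
\cite[Chapter~I, Theorems~1 and~4]{Nac65}. The form below is the same
statement for the lower set generated by \(A\) and the upper set generated by
\(B\), which are closed by \cite[Chapter~I, Proposition~4]{Nac65}.

\begin{theorem}[\cite{Nac65}]
  \label{thm:nachbin}
  Let \(P\) be a compact Hausdorff space with a partial order that is closed
  in \(P\times P\). Let \(A,B\subseteq P\) be closed sets such that \(q\nleq
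  p\) for all \(p\in A\) and \(q\in B\). Then some continuous monotone map
  \(g\colon P\to[0,1]\) is \(0\) on \(A\) and \(1\) on \(B\).
\end{theorem}

The next statement is known: see \cite{Mat00} and \cite[Theorem~1.6]{BY13} for
symmetric metrics, and \cite{AH26} in general. We derive it from
Theorem~\ref{thm:nachbin} by integration, using the order on \emph{formal
balls} of \cite{WS81,EH98}.

\begin{lemma}
  \label{lem:urysohn}
  Let \(X\) be in \(\SMKH\), let \(a,b\in X\) and let \(0<r<d(a,b)\). Then
  some continuous metric map \(f\colon X\to[0,\infty]\) satisfies \(f(a)=0\)
  and \(f(b)=r\).
\end{lemma}

\begin{proof}
  On \(P=X\times[0,r]\), put
  \begin{displaymath}
    (y,t)\leq(x,s)\iff t+d(x,y)\leq s.
  \end{displaymath}
  This is a partial order because \(d\) is a separated metric, and it is
  closed because \(d\) is lower semicontinuous. As \(d(a,b)>r\), we never have
  \((b,t)\leq(a,s)\). Theorem~\ref{thm:nachbin} thus gives a continuous
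  monotone \(g\colon P\to[0,1]\) with \(g(a,-)=0\) and \(g(b,-)=1\). Define
  \begin{displaymath}
    f(x)=\int_0^r g(x,t)\,dt.
  \end{displaymath}
  Then \(f(a)=0\) and \(f(b)=r\), and \(f\) is continuous since \(g\) is
  continuous and \([0,r]\) is compact. It remains to see that \(f(y)\leq
  f(x)+c\), where \(c=d(x,y)\). This is clear if \(c\geq r\). Otherwise
  \((y,t)\leq(x,t+c)\) for \(0\leq t\leq r-c\), so
  \begin{displaymath}
    f(y)\leq\int_0^{r-c}g(y,t)\,dt+c
    \leq\int_0^{r-c}g(x,t+c)\,dt+c\leq f(x)+c.\qedhere
  \end{displaymath}
\end{proof}

\section{Main results}

As in \cite{HP26}, fix a continuous commutative quantale structure \(\otimes\)
on \([0,\infty]\) with neutral element \(0\) that satisfies \emph{Mulholland's
inequality}. Thus \(\otimes\) is associative, commutative, monotone and
continuous, \(u\otimes0=u\), and
\begin{displaymath}
  (u_1+u_2)\otimes(v_1+v_2)\leq(u_1\otimes v_1)+(u_2\otimes v_2).
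\end{displaymath}
By this inequality, \(d((z,x),(z',x'))=d(z,z')\otimes d(x,x')\) is a metric on
the product of two metric spaces \(Z\) and \(X\); we write \(Z\otimes X\) for
the result. With the product topology, this construction acts on \(\MKH\)
because \(\otimes\) is continuous and monotone. It restricts to \(\SMKH\)
because \(u\otimes v\geq\max\{u,v\}\).

Let \(\cat{C}\) be one of these three categories. An \emph{exponential}
\([X,Y]_\otimes\) in \(\cat{C}\) is an object with a morphism
\(\ev\colon[X,Y]_\otimes\otimes X\to Y\) such that every morphism \(h\colon
Z\otimes X\to Y\) equals \(\ev\circ(k\otimes1_X)\) for a unique morphism
\(k\colon Z\to[X,Y]_\otimes\). The object \(X\) is
\emph{\(\otimes\)-exponentiable in \(\cat{C}\)} if \([X,Y]_\otimes\) exists
for every \(Y\) in \(\cat{C}\), that is, if \(-\otimes X\) has a right adjoint.

For maps \(f,g\colon X\to Y\) between metric spaces, define
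\(\delta(f,g)\in[0,\infty]\) by
\begin{equation}
  \label{eq:delta}
  \delta(f,g)\leq u\iff
  d(f(x),g(x'))\leq u\otimes d(x,x')\ \text{ for all }x,x'\in X.
\end{equation}
This is possible because the numbers \(u\) satisfying the right-hand side form
a closed upper set containing \(\infty\). Note that \(f\) is metric exactly
when \(\delta(f,f)=0\). Writing \(h_z=h(z,-)\), we also read off from
\eqref{eq:delta} that
\begin{equation}
  \label{eq:transpose}
  h\colon Z\otimes X\to Y\text{ is metric}\iff
  \delta(h_z,h_{z'})\leq d(z,z')\ \text{ for all }z,z'\in Z.
\end{equation}

We begin with two formal lemmas. The argument for the first is taken from the
proof of \cite[Theorem~2.4]{HP26}. The second is a Yoneda argument; the use of
\([0,\infty]\) as a test object is standard (compare \cite{CH06,HS15,HP26}).

\begin{lemma}
  \label{lem:shape}
  If \([X,Y]_\otimes\) exists in \(\cat{C}\), then \(p\mapsto\ev(p,-)\)
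  identifies its underlying set with \(\cat{C}(X,Y)\) and its metric with
  \(\delta\).
\end{lemma}

\begin{proof}
  For the underlying set, take \(Z\) to be a point. For the metric, take
  \(Z=\{0,1\}\) with \(d(0,1)=u\) and \(d(1,0)=\infty\), and with the discrete
  topology if \(\cat{C}\neq\Met\). Then \(d(f,g)\leq u\) in \([X,Y]_\otimes\)
  if and only if \(0\mapsto f\), \(1\mapsto g\) is a morphism. This holds if
  and only if the map \(h\colon Z\otimes X\to Y\) with \(h_0=f\) and \(h_1=g\)
  is a morphism, which by \eqref{eq:transpose} means \(\delta(f,g)\leq u\).
\end{proof}

\begin{lemma}
  \label{lem:yoneda}
  Let \(X\) be a metric space. If \(\delta\) satisfies the triangle inequality
  on \(\Met(X,[0,\infty])\), then \(X\) is \(\otimes\)-exponentiable in
  \(\Met\).
\end{lemma}

\begin{proof}
  Let \(Y\) be a metric space, let \(f,g,h\in\Met(X,Y)\), and put
  \(u=\delta(f,g)+\delta(g,h)\). Given \(x,x'\in X\), let
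  \(\varphi=d(f(x),-)\). By \eqref{eq:delta}, composing with the metric map
  \(\varphi\) does not increase \(\delta\). Hence \(\delta(\varphi f,\varphi
  h)\leq\delta(\varphi f,\varphi g)+\delta(\varphi g,\varphi h)\leq u\), and so
  \begin{displaymath}
    d(f(x),h(x'))=\mu(\varphi f(x),\varphi h(x'))\leq u\otimes d(x,x').
  \end{displaymath}
  This shows \(\delta(f,h)\leq u\). Thus \(\delta\) is a metric on
  \(\Met(X,Y)\), and \eqref{eq:transpose} is the required universal property.
\end{proof}

We can now prove the two implications. In the next three statements,
\(\cat{C}\) is either \(\SMKH\) or \(\MKH\).

\begin{proposition}
  \label{prop:necessary}
  Let \(X\) be in \(\SMKH\), and suppose that \(K=[X,[0,\infty]]_\otimes\)
  exists in \(\cat{C}\). Then \(X\) is compact metric and
  \(\otimes\)-exponentiable in \(\Met\).
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:shape}, \(K\) consists of all continuous metric maps
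  \(X\to[0,\infty]\). For \(0<r<\infty\), consider
  \begin{displaymath}
    F_r=\{(x,y)\in X\times X\mid
      f(x)=0\text{ and }f(y)=r\text{ for some }f\in K\}.
  \end{displaymath}
  Since \(\ev\) is continuous, \(F_r\) is the projection of a closed subset of
  the compact space \(K\times X\times X\), and is therefore closed. It misses
  the diagonal, and by Lemma~\ref{lem:urysohn} it contains every pair with
  \(d(x,y)>r\). So if \(x_i\to x\) in the given topology, then \((x,x_i)\) and
  \((x_i,x)\) are eventually outside \(F_r\), and both distances are
  eventually at most \(r\). As \(r\) is arbitrary, the identity map is
  continuous from the given topology to the induced one. The first is compact
  and the second is Hausdorff, so they coincide.

  By Lemma~\ref{lem:ev}, it follows that \(K\) contains \emph{all} metric maps
  \(X\to[0,\infty]\). Its metric is \(\delta\) by Lemma~\ref{lem:shape}, so
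  Lemma~\ref{lem:yoneda} applies.
\end{proof}

\begin{proposition}
  \label{prop:sufficient}
  Let \(X\) and \(Y\) be in \(\SMKH\), with \(X\) compact metric and
  \(\otimes\)-exponentiable in \(\Met\). Then \(\Met(X,Y)\), with the metric
  \(\delta\) and the topology of pointwise convergence, is an exponential
  \([X,Y]_\otimes\) in \(\cat{C}\).
\end{proposition}

\begin{proof}
  The topology is compact Hausdorff by Lemma~\ref{lem:ev}, and \(\delta\) is a
  metric by Lemma~\ref{lem:shape} applied in \(\Met\). The right-hand side of
  \eqref{eq:delta} is a closed condition on \((f,g)\), so \(\delta\) is lower
  semicontinuous. Taking \(x=x'\) there gives \(d(f(x),g(x))\leq\delta(f,g)\),
  so \(\delta\) is separated.

  Evaluation is metric by \eqref{eq:transpose} and continuous by
  Lemma~\ref{lem:ev}. For a morphism \(h\colon Z\otimes X\to Y\), the only map
  \(k\colon Z\to\Met(X,Y)\) with \(h=\ev\circ(k\otimes1_X)\) is \(z\mapsto
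  h_z\). It is metric by \eqref{eq:transpose}, and continuous because each
  \(h(-,x)\) is.
\end{proof}

The two propositions combine to give the theorem of Hofmann and Prezado.

\begin{theorem}
  \label{thm:main}
  For a separated metric compact Hausdorff space \(X\), the following are
  equivalent.
  \begin{enumerate}[(i)]
    \item
      \([X,Y]_\otimes\) exists in \(\cat{C}\) for every separated \(Y\).
    \item
      \([X,[0,\infty]]_\otimes\) exists in \(\cat{C}\).
    \item
      \(X\) is compact metric and \(\otimes\)-exponentiable in \(\Met\).
  \end{enumerate}
  In particular, \(X\) is \(\otimes\)-exponentiable in \(\SMKH\) if and only
  if \textup{(iii)} holds.
\end{theorem}

\begin{proof}
  Assertion (ii) is a special case of (i). It implies (iii) by
  Proposition~\ref{prop:necessary}, and (iii) implies (i) by
  Proposition~\ref{prop:sufficient}.
\end{proof}

\begin{corollary}
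  \label{cor:plus}
  The \(+\)-exponentiable objects of \(\SMKH\) are exactly the compact metric
  ones.
\end{corollary}

\begin{proof}
  For \(\otimes=+\) and metric maps \(f,g\), we have \(\delta(f,g)=\sup_x
  d(f(x),g(x))\), which satisfies the triangle inequality. So every metric
  space is \(+\)-exponentiable in \(\Met\), as observed in \cite{Law73}.
\end{proof}

We end by showing that the restriction to separated codomains cannot be
dropped. This is not part of the proof of Theorem~\ref{thm:main}.

\begin{proposition}
  \label{prop:all}
  An object \(X\) is \(\otimes\)-exponentiable in \(\MKH\) if and only if it
  is finite and \(\otimes\)-exponentiable in \(\Met\).
\end{proposition}

\begin{proof}
  Suppose that \(X\) is \(\otimes\)-exponentiable in \(\MKH\). Let \(I\) be
  \([0,1]\) with its usual topology and with all distances zero. By
  Lemma~\ref{lem:shape}, \(K=[X,I]_\otimes\) consists of all continuous maps
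  \(X\to[0,1]\). Form the closed set \(F_1\) from this \(K\) as in the proof
  of Proposition~\ref{prop:necessary}. By the classical Urysohn lemma, \(F_1\)
  is the complement of the diagonal. Hence \(X\) is discrete, and so finite.
  Every map \(X\to[0,\infty]\) is then continuous, and Lemmas~\ref{lem:shape}
  and~\ref{lem:yoneda} show that \(X\) is \(\otimes\)-exponentiable in
  \(\Met\).

  Conversely, let \(X\) be finite and \(\otimes\)-exponentiable in \(\Met\),
  and let \(Y\) be in \(\MKH\). Evaluation \(\Met(X,Y)\times X\to Y\) is
  continuous because the topology of \(X\) is discrete. The rest of the proof
  of Proposition~\ref{prop:sufficient} applies unchanged, leaving out the
  check that \(\delta\) is separated.
\end{proof}

\begin{remark}
  \label{rem:all}
  The interval \([0,1]\) with its Euclidean metric is compact metric and
  \(+\)-exponentiable in \(\Met\), but by Proposition~\ref{prop:all} it is not
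  \(+\)-exponentiable in \(\MKH\). So \(\MKH\) should be read as \(\SMKH\) in
  \cite[Theorem~2.19]{HP26}. Separation of the codomain \(Y\) enters that
  paper in the proof of \cite[Lemma~2.17]{HP26}, which needs the morphisms
  \(Y\to[0,r]\) to distinguish the points of \(Y\).
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH26}
M.~Abbadini and D.~Hofmann, \emph{The dual of separated metric compact
Hausdorff spaces is an infinitary variety of algebras}, arXiv:2611.20113
(2026).

\bibitem{BY13}
I.~Ben~Yaacov, \emph{Lipschitz functions on topometric spaces}, J. Log. Anal.
\textbf{5} (2013), arXiv:1010.1600.

\bibitem{CM91}
F.~Cagliari and S.~Mantovani, \emph{Local homeomorphisms as the exponentiable
morphisms in compact Hausdorff spaces}, Topology Appl. \textbf{41} (1991),
263--272.

\bibitem{CH06}
M.~M. Clementino and D.~Hofmann, \emph{Exponentiation in \(V\)-categories},
Topology Appl. \textbf{153} (2006), 3113--3128.

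\bibitem{EH98}
A.~Edalat and R.~Heckmann, \emph{A computational model for metric spaces},
Theoret. Comput. Sci. \textbf{193} (1998), 53--73.

\bibitem{HP26}
D.~Hofmann and R.~Prezado, \emph{Compact metric spaces as exponentiable metric
compact Hausdorff spaces}, arXiv:2611.10935 (2026).

\bibitem{HR18}
D.~Hofmann and C.~D. Reis, \emph{Convergence and quantale-enriched
categories}, Categ. Gen. Algebr. Struct. Appl. \textbf{9} (2018), 77--138.

\bibitem{HS15}
D.~Hofmann and G.~J. Seal, \emph{Exponentiable approach spaces}, Houston J.
Math. \textbf{41} (2015), 1051--1062.

\bibitem{Kel55}
J.~L. Kelley, \emph{General topology}, Van Nostrand, 1955.

\bibitem{Law73}
F.~W. Lawvere, \emph{Metric spaces, generalized logic, and closed categories},
Rend. Sem. Mat. Fis. Milano \textbf{43} (1973), 135--166.

\bibitem{Mat00}
E.~Matou\v{s}kov\'a, \emph{Extensions of continuous and Lipschitz functions},
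Canad. Math. Bull. \textbf{43} (2000), 208--217.

\bibitem{Nac65}
L.~Nachbin, \emph{Topology and order}, Van Nostrand, 1965.

\bibitem{Tho09}
W.~Tholen, \emph{Ordered topological structures}, Topology Appl. \textbf{156}
(2009), 2148--2157.

\bibitem{WS81}
K.~Weihrauch and U.~Schreiber, \emph{Embedding metric spaces into cpo's},
Theoret. Comput. Sci. \textbf{16} (1981), 5--24.

\end{thebibliography}

\end{document}
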